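\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand\eps{\varepsilon}
\renewcommand\emptyset{\varnothing}
\renewcommand\phi{\varphi}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Ball{\mathbb{B}}
\newcommand\LL{\Lambda}
\newcommand\vol{\mathrm{V}}
\newcommand\dvol{\mathrm{E}}
\newcommand\CM{\mathbf{CM}}
\newcommand\MV{\mathrm{MV}}
\newcommand\Konv{\mathcal{K}}
\newcommand\meas{\mathfrak{m}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\aff}{aff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}

\title{Monotone valuations and their combinatorial mixed valuations}
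\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{combinatorial mixed valuations, monotone valuations, lattice
polytopes, discrete mixed volume, mixed subdivisions}
\subjclass[2020]{52B45, 52B20, 52A39}

\begin{document}

\begin{abstract}
Jochemko and Sanyal conjectured that the combinatorial mixed valuations of a
monotone translation-invariant valuation on polytopes are monotone. The
conjecture is disproved for every lattice of rank at least three, and the
extent of the failure is determined. For real-valued valuations on lattice
polytopes in $\R^d$ and $1\le r\le d$, it is shown that monotonicity forces the
$r$-th combinatorial mixed valuation to be monotone exactly if $r\in\{1,d\}$,
and to be nonnegative exactly if $r\in\{1,d-1,d\}$. In contrast, the
conjecture is proved for restrictions of monotone, lattice-periodic valuations
on convex bodies that are continuous from above. This includes the discrete
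volume and gives an elementary proof of a theorem of Bernig and Fu (2011).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The mixed volume $\MV_d(P_1,\dots,P_d)$ of polytopes in $\R^d$ can be recovered
from the volume $\vol_d$ as an alternating sum over the Minkowski sums of the
$P_i$. In spite of the signs, it grows when the polytopes grow;
see~\cite[Sect.~5.1]{Schneider}. The same alternating sum can be formed for any
valuation, and this paper is about the question whether monotonicity always
survives.

Let $\LL\subseteq\R^d$ be a lattice or a vector space over a subfield of $\R$.
A \Defn{$\LL$-valuation} is a function $\phi$ on the polytopes with vertices in
$\LL$ that is invariant under translations by $\LL$, vanishes on $\emptyset$,
and satisfies $\phi(P\cup Q)+\phi(P\cap Q)=\phi(P)+\phi(Q)$ whenever all four
terms are defined. Unless stated otherwise, valuations take real values. We
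call $\phi$ \Defn{monotone} if $\phi(P)\le\phi(Q)$ for
$\emptyset\neq P\subseteq Q$. Jochemko and Sanyal~\cite{JS} introduced the
\Defn{combinatorial mixed valuations}
\[
    \CM_r\phi(P_1,\dots,P_r) \ := \ \sum_{I\subseteq\{1,\dots,r\}}
    (-1)^{r-|I|}\,\phi\Bigl(\sum_{i\in I}P_i\Bigr),
\]
where the empty sum is $\{0\}$. These vanish for $r>d$. The valuation $\phi$ is
\Defn{CM-monotone} if every $\CM_r\phi$ is monotone in each argument. Since
$\CM_r\phi$ vanishes as soon as one argument is a point, it is then also
nonnegative for $r\ge1$.

For the discrete volume $\dvol(P)=|P\cap\Z^d|$, nonnegativity was proved by
Bihan~\cite{Bihan}. The main theorem of~\cite{JS} establishes CM-monotonicity
for all weakly $h^*$-monotone valuations, a subclass of the monotone valuations
that was introduced in~\cite{JSpos} and contains $\dvol$. As
$\CM_1\phi=\phi-\phi(\{0\})$, the weakest conceivable hypothesis is that $\phi$
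is monotone.

\begin{conj}[{Jochemko--Sanyal~\cite[Conj.~1]{JS}}]
    For every $\LL$, all monotone $\LL$-valuations are CM-monotone.
\end{conj}

In~\cite{JS} this is verified for simple valuations, for $\LL=\Z^2$, and for
$\LL=\R^d$. The last case is derived from the theorem of Bernig and
Fu~\cite[Thm.~2.12]{BF} that the homogeneous components of a monotone
translation-invariant valuation on convex bodies are monotone. We are not aware
of further progress. Our main result disproves the conjecture and decides, for
every $r$ and $d$, how much of it is true.

\begin{thm}\label{thm:main}
    Let $1\le r\le d$.
    \begin{enumerate}
        \item[\rm(a)] $\CM_r\phi$ is monotone for all monotone
            $\Z^d$-valuations $\phi$ if and only if $r\in\{1,d\}$.
        \item[\rm(b)] $\CM_r\phi$ is nonnegative for all monotone
            $\Z^d$-valuations $\phi$ if and only if $r\in\{1,d-1,d\}$.
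    \end{enumerate}
\end{thm}

For instance, the inequality $\phi(P+Q)+\phi(\{0\})\ge\phi(P)+\phi(Q)$ holds
for all monotone $\Z^d$-valuations precisely when $d\le3$. After some
preparation in Section~\ref{sec:basics}, we construct the two families of
counterexamples in Section~\ref{sec:counter}. Both are explicit, and the first
is integer-valued. Nonnegativity for $r=d-1$ is proved in
Section~\ref{sec:corank}.

The counterexamples exploit that a lattice polytope can only grow in discrete
steps. In Section~\ref{sec:bodies} we show that the scarcity of translations is
not to blame. Let $\Konv_d$ be the set of nonempty compact convex sets (convex
bodies) in $\R^d$ and let $\Ball$ be the unit ball. A monotone valuation $\Phi$
on $\Konv_d$ is \Defn{continuous from above} if
$\Phi(K+\eps\Ball)\to\Phi(K)$ as $\eps\downarrow0$, for all $K$.

\begin{thm}\label{thm:bodies}
    Let $\Phi:\Konv_d\to\R$ be a monotone valuation that is continuous from
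    above and invariant under translations by $\Z^d$. Then
    $K\mapsto\Phi(K+Q)-\Phi(K)$ is monotone on $\Konv_d$ for every lattice
    polytope $Q$. In particular, the restriction of $\Phi$ to lattice polytopes
    is CM-monotone.
\end{thm}

This is a common generalization of the results for the discrete volume and for
$\R^d$-valuations in~\cite[Cor.~1.2, Thm.~1.3]{JS}. Its proof does not use the
Bernig--Fu theorem, which therefore follows from it. Together, the two theorems
decide the conjecture for every $\LL$.

\begin{cor}\label{cor:all}
    All monotone $\LL$-valuations are CM-monotone if and only if $\LL$ is not a
    lattice of rank at least $3$.
\end{cor}

Valuations in~\cite{JS} may take values in any partially ordered abelian group.
In that generality the conjecture fails for a superficial reason. The mean
width $w$ is strictly monotone and Minkowski additive, so $(w,-\vol_d)$ is
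monotone for the lexicographic order on $\R^2$, but it is not CM-monotone if
$d\ge2$. This is why we insist on real values.

\section{Monotone valuations on lattice polytopes}\label{sec:basics}

Polytopes are nonempty from now on. By a \Defn{form} we mean a linear function
with integer coefficients; it is \Defn{primitive} if these are coprime. We write
$P^u$ for the face of $P$ on which the form $u$ is \emph{minimal}. On an
$m$-dimensional affine subspace with rational direction, $\vol_m$ is normalized
so that the lattice parallel to it has covolume $1$. In particular, $\vol_0$ of
a point is $1$. We put $I_j:=[0,e_j]$.

If $\psi$ is a valuation, $\tau$ a linear map, $Q$ a polytope and $u$ a form,
then $\psi(\tau P)$, $\psi(P+Q)$ and $\psi(P^u)$ are valuations in $P$. Indeed,
let $P_1\cup P_2$ be convex. The first two operations commute with the union and
the intersection of $P_1$ and $P_2$. So does the third if $u$ has the same
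minimum on both, and if the minimum on $P_1$ is smaller, then
$(P_1\cup P_2)^u=P_1^u$ and $(P_1\cap P_2)^u=P_2^u$. For $\tau:\Z^d\to\Z^m$ and
a $\Z^m$-valuation $\psi$ we have
\begin{equation}\label{eqn:pull}
    \CM_r(\psi\circ\tau)(P_1,\dots,P_r) \ = \
    \CM_r\psi(\tau P_1,\dots,\tau P_r),
\end{equation}
and this is zero for $r>m$ by~\cite[Cor.~2.3]{JS}.

A pair $P\subset P'$ of lattice polytopes is \Defn{elementary} if
$P'\setminus P$ contains exactly one lattice point. Removing vertices one at a
time refines every strict inclusion into elementary pairs, so it suffices to
test monotonicity on these. Once a pair is fixed, we write
$\Delta\psi:=\psi(P')-\psi(P)$. The following estimate is used in both
counterexamples.

\begin{lem}\label{lem:facet}
    Let $A\subseteq A'\subset\R^{m+1}$ be lattice polytopes, let $\lambda$ be a
    primitive form that is not constant on $A'$, and let $b\in\Z$ and $h>0$.
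    Assume that every vertex $v$ of $A$ or $A'$ satisfies $\lambda(v)=b$ or
    $\lambda(v)\ge b+h$. Let $A_s$ and $A'_s$ be the possibly empty sections
    with $\{\lambda=b+sh\}$. Then
    \[
        \vol_{m+1}(A')-\vol_{m+1}(A) \ \ge \
        \frac{h}{m+1}\bigl(\vol_m(A'_0)-\vol_m(A_0)\bigr).
    \]
\end{lem}
\begin{proof}
    We may assume that $\lambda$ is a coordinate and that $A'_0\ne\emptyset$.
    Let $0<s<1$. There are no vertices strictly between the levels $b$ and
    $b+h$, so $A'_s=(1-s)A'_0+sA'_1$, and $A_s$ is either empty or equal to
    $(1-s)A_0+sA_1$. Mixed volumes are nonnegative and monotone. Hence in both
    cases
    \[
        \vol_m(A'_s)-\vol_m(A_s) \ \ge \
        (1-s)^m\bigl(\vol_m(A'_0)-\vol_m(A_0)\bigr),
    \]
    and it remains to integrate.
\end{proof}

Put $\nabla_Q\phi(P):=\phi(P+Q)-\phi(P)$. Then
\begin{equation}\label{eqn:nabla}
    \CM_r\phi(P,Q_2,\dots,Q_r) \ = \ \psi(P)-\psi(\{0\})
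    \qquad\text{for}\quad\psi=\nabla_{Q_2}\cdots\nabla_{Q_r}\phi.
\end{equation}
Thus the conjecture predicts that the operators $\nabla_Q$ preserve
monotonicity. For segments they do.

\begin{lem}\label{lem:segment}
    If $\phi$ is a monotone $\Z^d$-valuation and $J_2,\dots,J_r$ are lattice
    segments, then $\CM_r\phi(P,J_2,\dots,J_r)$ is monotone in $P$.
\end{lem}
\begin{proof}
    Let $J=[0,v]$. The polytopes $P+nJ$ and $P+J+nv$ have union $P+(n+1)J$ and
    intersection $P+nv$. By induction,
    \begin{equation}\label{eqn:segment}
        \phi(P+nJ) \ = \ \phi(P)+n\,\nabla_J\phi(P).
    \end{equation}
    So $\nabla_J\phi$ is the limit of the monotone valuations
    $\frac1n\phi(\,\cdot+nJ)$, and~\eqref{eqn:nabla} gives the claim.
\end{proof}

\section{Monotone valuations that are not CM-monotone}\label{sec:counter}

\subsection{Failure of monotonicity}\label{ssec:mono}

Lemma~\ref{lem:segment} breaks down when a single segment is replaced by a
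triangle. The idea is to subtract from $\dvol$ the number of lattice points on
three faces. A new lattice point can decrease this quantity only if it lies on
two of the faces. If the three normals are long, then this loss is covered by a
correction that hardly contributes to $\CM_{d-1}$.

Let $d\ge3$ and $n:=3(d-1)!+1$. As $n$ is odd, the numbers
$(a_1,a_2,a_3):=(n,n+1,n+2)$ are pairwise coprime. Consider the forms
\[
    w_1=-x_1,\qquad w_2=x_1-x_2,\qquad w_3=x_2,\qquad u_j=a_jw_j+x_3,
\]
and, for $\{i,j,l\}=\{1,2,3\}$,
\[
    \lambda_l \ := \ a_ju_i+a_iu_j \ = \ (a_i+a_j)x_3-a_ia_jw_l.
\]
Let $\pi_l:=(w_l,x_3,\dots,x_d):\Z^d\to\Z^{d-1}$ and define
\[
    \dvol_l(P):=\dvol(P^{u_l}),\qquad
    N_l(P):=(d-1)!\,\vol_{d-1}(\pi_lP),\qquad
    \Psi_l(P):=\sum_\tau\dvol(\tau P),
\]
where $\tau$ runs over the $d-1$ maps $\Z^d\to\Z^{d-2}$ obtained from
$(\lambda_l,x_3,\dots,x_d)$ by deleting one entry. The valuations $N_l$ and
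$\Psi_l$ are monotone. Finally, in $\R^3\subseteq\R^d$ let
\begin{gather*}
    y_1=(1,0,a_1),\qquad y_2=(0,1,a_2),\qquad y_3=(-1,-1,a_3),\\
    S=\conv(e_3,y_1,y_2,y_3),\qquad S'=\conv(0,y_1,y_2,y_3),\qquad
    Q=\conv(0,e_1,e_1+e_2).
\end{gather*}
Since $\frac13(y_1+y_2+y_3)=(n+1)e_3$, we have $S\subset S'$.

\begin{thm}\label{thm:notmono}
    The integer-valued $\Z^d$-valuation
    \[
        \phi \ := \ n\,(\dvol-\dvol_1-\dvol_2-\dvol_3)
        +\sum_{l=1}^3(n\Psi_l+N_l)
    \]
    is monotone, but
    \[
        \CM_{d-1}\phi(S',Q,I_4,\dots,I_d)-\CM_{d-1}\phi(S,Q,I_4,\dots,I_d)
        \ = \ -1.
    \]
\end{thm}
\begin{proof}
    Let $P\subset P'$ be an elementary pair, translated so that the new lattice
    point is $0$. Call $j$ \emph{active} if $0\in(P')^{u_j}$, that is, if
    $u_j\ge0$ on $P'$. Every nonzero lattice point of $(P')^{u_j}$ lies in
    $P^{u_j}$. So $\Delta\dvol_j\le1$ if $j$ is active and $\Delta\dvol_j\le0$
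    otherwise. If there are $m$ active indices, then
    \[
        \Delta(\dvol-\dvol_1-\dvol_2-\dvol_3) \ \ge \ 1-m \ \ge \ -\tbinom m2.
    \]
    Monotonicity of $\phi$ thus follows once we show that
    \begin{equation}\label{eqn:pay}
        n\,\Delta\Psi_l+\Delta N_l \ \ge \ n
    \end{equation}
    whenever $\{i,j,l\}=\{1,2,3\}$ and $i$ and $j$ are active.

    Let $L=\{u_i=u_j=0\}$ and $F=P'\cap L$. The forms $x_3,\dots,x_d$ are
    coordinates on $L$. We have $\lambda_l\ge0$ on $P'$, with equality exactly
    on $F$, and $\lambda_l\ge n$ at all lattice points of $P'\setminus F$.

    If $\dim F<d-2$, then one of $x_3,\dots,x_d$ can be omitted so that the
    others are still injective on the linear span of $F$. Let $\tau$ omit this
    entry. If $F=P'$, let $\tau$ omit $\lambda_l$. In both cases $0$ is the
    only point of $P'$ in the kernel of $\tau$. Hence
    $0\in\tau P'\setminus\tau P$ and $\Delta\Psi_l\ge1$.

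    In the remaining case, $\dim F=d-2$ and $\lambda_l$ is not constant on
    $P'$. Since $a_i+a_j$ and $a_ia_j$ are coprime, $\lambda_l$ is the
    composition of $\pi_l$ with a primitive form on $\Z^{d-1}$. We apply
    Lemma~\ref{lem:facet} to this form and $\pi_lP\subseteq\pi_lP'$, with $b=0$
    and $h=n$. As $\pi_l$ is injective on $L$, the section $A'_0=\pi_lF$ is a
    lattice polytope of dimension $d-2$, and $A_0=\pi_l(P\cap L)$ is empty or a
    strictly smaller lattice polytope. Their volumes differ by at least
    $1/(d-2)!$. Therefore $\Delta N_l\ge n$, and~\eqref{eqn:pay} is proved.

    For the second claim, denote the difference in question by $D(\phi)$; it is
    linear in $\phi$. By~\eqref{eqn:pull}, $D(\Psi_l)=0$. For a lattice
    polytope $A\subset\R^3$, the operator $\nabla_{I_4}\cdots\nabla_{I_d}$
    leaves the values $\dvol(A)$ and $\dvol_l(A)$ unchanged, and it turns $N_l$
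    into $(d-1)!$ times the area of the image of $A$ under $(w_l,x_3)$. So we
    have to compute
    \[
        \bigl(\psi(S'+Q)-\psi(S')\bigr)-\bigl(\psi(S+Q)-\psi(S)\bigr)
    \]
    for these valuations $\psi$ on $\R^3$.

    The map $(w_l,x_3)$ sends $Q$ to a horizontal unit segment. Adding such a
    segment to a polygon increases the area by the height of the polygon. The
    heights of $S'$ and $S$ are $n+2$ and $n+1$, so $D(N_l)=(d-1)!$.

    Read indices modulo $3$ and let $\bar y_l\in\Z^2$ be the projection of
    $y_l$ along $e_3$. The form $w_l$ takes the values $-1,0,1$ at
    $y_l,y_{l+1},y_{l+2}$. It follows that $(S')^{u_l}=[0,y_l]$ and
    $S^{u_l}=\{y_l\}$, and $Q^{u_l}$ is a translate of $[0,\bar y_{l+1}]$.
    Since $\bar y_l,\bar y_{l+1}$ is a basis of $\Z^2$, we get
    $D(\dvol_l)=(4-2)-(2-1)=1$.

    Replacing $0$ by $e_3$ in a convex combination moves a point vertically
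    upwards. Hence $S+Q$ and $S'+Q$ have the same projection to $\R^2$, and
    their fibers have the same upper endpoints. The projection is the hexagon
    with vertices
    \[
        (-1,-1),\ (0,-1),\ (2,0),\ (2,1),\ (1,2),\ (0,1),
    \]
    over which the fibers are single points. Its only other lattice points are
    the three vertices of $Q$. Over these, the fibers of $S'+Q$ start at height
    $0$ and those of $S+Q$ at height $1$. Thus $\dvol(S'+Q)-\dvol(S+Q)=3$. In
    the same way $\dvol(S')-\dvol(S)=1$, and so $D(\dvol)=2$. Altogether,
    \[
        D(\phi) \ = \ n(2-3)+3(d-1)! \ = \ -1. \qedhere
    \]
\end{proof}

\subsection{Failure of nonnegativity}\label{ssec:neg}

With two triangles, even the sign is lost. Let $d=k+4$ with $k\ge0$, let
$\pi:\R^d\to\R^4$ be the projection onto the first four coordinates, and put
\[
    T=\conv(0,e_1,e_2),\qquad T'=\conv(0,e_3,e_4),\qquad B=T+T'\subset\R^4.
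\]
The three cones $\cone(T-v)\subset\R^2$ at the vertices $v$ of $T$ pairwise
meet only in $0$. Let $\Sigma$ be the union of the nine \Defn{vertex cones}
$\cone(B-v)$ of $B$. These are products of two such planar cones, so the
interior of $\Sigma$ is the disjoint union of their interiors. Consequently,
\begin{equation}\label{eqn:nine}
    \text{every $4$-dimensional convex subset of $\Sigma$ lies in a single
    vertex cone.}
\end{equation}
Fix a finite set $\mathcal L$ of primitive forms on $\Z^4$ that contains both
primitive normals of every hyperplane spanned by vertices of $B$ and, for every
vertex cone $\sigma$, a form that is positive on $\sigma\setminus\{0\}$. Let
$\tau_\lambda(x):=(\lambda(\pi x),x_5,\dots,x_d)$.

Let $Z:=\R^d\setminus\pi^{-1}(B+\Z^4)$, and let $\meas$ be the
$k$-dimensional Lebesgue measure on $\Z^4\times\R^k$, regarded as a measure on
$\R^d$. Write $\alpha_P(x)$ for the solid angle of $P$ at $x$, that is, the
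fraction of a small $d$-dimensional ball around $x$ that lies in $P$. We define
three $\Z^d$-valuations:
\[
    \vol_Z(P):=\vol_d(P\cap Z),\qquad
    \Psi(P):=\sum_{\lambda\in\mathcal L}\vol_{k+1}(\tau_\lambda P),\qquad
    \Omega(P):=\int\alpha_P\,d\meas.
\]
For $k=0$, the last one is the classical solid-angle sum.

\begin{thm}\label{thm:negative}
    Let $\gamma:=120\cdot2^d\cdot96^{d-1}$. The $\Z^d$-valuation
    \[
        \phi \ := \ \gamma\,\vol_Z+162(k+1)\,\Psi-\Omega
    \]
    is monotone, but $\CM_{d-2}\phi(T,T',I_5,\dots,I_d)=-\frac14$.
\end{thm}

Call a $d$-dimensional lattice polytope $S$ \Defn{narrow} if $\pi S$ lies in a
lattice translate of $B$, and \Defn{wide} otherwise. The next two lemmas show
that $\vol_Z$ takes care of wide polytopes.

\begin{lem}\label{lem:polygon}
    Let $Y=\R^2\setminus(T+\Z^2)$. Every $2$-dimensional lattice polygon $A$
    that is not a translate of $T$ satisfies
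    $\vol_2(A\cap Y)\ge\frac1{24}\vol_2(A)$.
\end{lem}
\begin{proof}
    Almost everywhere, the indicator function of $Y$ equals
    $\{x_1\}+\{x_2\}-\{x_1+x_2\}$, where braces denote fractional parts. Let
    $U$ be a unimodular triangle and $\ell$ a primitive form. If $\ell$ is
    constant on an edge, then $\ell(U)$ has length $1$ and the mean of
    $\{\ell\}$ over $U$ is $\frac13$ or $\frac23$. Otherwise the distribution
    of $\ell$ on $U$ has a continuous density that is affine between
    consecutive integers. The sum of its integer shifts is then constant, and
    the mean is $\frac12$. Hence the proportion of $U$ covered by $Y$ is a
    multiple of $\frac16$. If it is zero, then the interior of $U$ lies in a
    connected component of the interior of $T+\Z^2$, and $U$ is a translate of
    $T$.

    Now take a unimodular triangulation of $A$. Each translate of $T$ in it
    shares an edge with another triangle, which cannot be a translate of $T$.
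    So at least a quarter of the triangles are not translates of $T$.
\end{proof}

\begin{lem}\label{lem:wide}
    If $S$ is wide, then $\meas(S)\le\gamma\,\vol_Z(S)$.
\end{lem}
\begin{proof}
    Let $A$ be the projection of $S$ onto $j$ of the coordinates. Let $M$ be
    the largest $(d-j)$-volume of a fiber, attained over $a\in A$. By
    convexity, the fibers over $\eps a+(1-\eps)A$ have volume at least
    $\eps^{d-j}M$.

    Since $S$ is wide, Lemma~\ref{lem:polygon} applies to its projection $A$
    onto $(x_1,x_2)$ or onto $(x_3,x_4)$. For $\eps=\frac1{96}$ the shrunken
    polygon misses at most $\frac1{48}$ of the area of $A$. The preimage of $Y$
    lies in $Z$, so
    \[
        \vol_Z(S) \ \ge \ \tfrac1{48}\,96^{2-d}M\,\vol_2(A) \ \ge \
        96^{1-d}\,\vol_d(S).
    \]
    Next take $A=\pi S$, with the corresponding $M$, and $\eps=\frac12$. This
    gives $\vol_d(S)\ge2^{-d}M\vol_4(A)$. A triangulation of $A$ that uses all
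    lattice points has at most $24\vol_4(A)$ maximal simplices. Hence
    $\meas(S)\le M\dvol(A)\le120M\vol_4(A)\le120\cdot2^d\,\vol_d(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
    We have $\CM_{d-2}\Psi=0$ by~\eqref{eqn:pull}, because $k+1<d-2$. The
    valuations $\vol_Z$ and $\Omega$ vanish on polytopes of dimension less than
    $d$, so only the full sum $B\times[0,1]^k$ contributes. It is disjoint from
    $Z$. The solid angles of a planar triangle at its vertices add up to
    $\frac12$, so $\Omega(B\times[0,1]^k)=\frac14$. This gives the stated value.

    Let $P\subset P'$ be an elementary pair with new lattice point $x$. As
    $\vol_Z$ and the summands of $\Psi$ are monotone, we may assume that
    $\dim P'=d$. Let $F_1,\dots,F_m$ be the facets of $P$ whose hyperplanes
    strictly separate $x$ from the interior of $P$; if $\dim P=d-1$, take $m=1$
    and $F_1=P$. The pyramids $S_i=\conv(F_i\cup\{x\})$ have disjoint
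    interiors, they cover $P'\setminus P$, and $S_i\cap P=F_i$. Let $X$ be the
    set of points that lie in a narrow pyramid but in no wide one. The function
    $\alpha_{P'}-\alpha_P$ is at most $1$ and vanishes outside the pyramids. By
    Lemma~\ref{lem:wide},
    \[
        \Delta\Omega \ \le \ \sum_{S_i\text{ wide}}\meas(S_i)+\meas(X)
        \ \le \ \gamma\,\Delta\vol_Z+\meas(X).
    \]
    We write a subscript $p$ for the fiber of a set over $p\in\Z^4$. The set
    $\pi X\subseteq\pi x+[-1,1]^4$ contains at most $81$ lattice points.
    Therefore it suffices to prove, for every $p\in\Z^4$, that
    \begin{equation}\label{eqn:fibers}
        \vol_k(X_p\setminus P_p)\le(k+1)\Delta\Psi
        \qquad\text{and}\qquad
        \vol_k(X_p\cap P_p)\le(k+1)\Delta\Psi.
    \end{equation}

    For the first inequality, assume that there is a point
    $y\in X_p\setminus P_p$. Near $y$, the polytope $P'$ is a union of narrow
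    pyramids containing $y$. Hence $\cone(\pi P'-p)$ is the union of the
    corresponding cones $\cone(\pi S_i-p)$. Each of these lies in a vertex
    cone, because all lattice points of $B$ are vertices. By~\eqref{eqn:nine},
    some $\lambda\in\mathcal L$ attains its minimum over $\pi P'$ only at $p$.
    Apply Lemma~\ref{lem:facet} to $\tau_\lambda P\subseteq\tau_\lambda P'$ and
    the first coordinate, with $b=\lambda(p)$ and $h=1$. The sections $A_0$ and
    $A'_0$ are copies of $P_p$ and $P'_p$, and so
    $(k+1)\Delta\Psi\ge\vol_k(P'_p\setminus P_p)$.

    For the second inequality, assume that $\vol_k(X_p\cap P_p)>0$. Then
    $\vol_k((F_i)_p)>0$ for some narrow $S_i$. The hyperplane $\aff F_i$ thus
    contains $\pi^{-1}(p)$, and it is the preimage of a hyperplane spanned by
    vertices of a translate of $B$. Hence there is a $\lambda\in\mathcal L$
    with $\lambda\ge\lambda(p)$ on $\pi P$ and $\lambda(\pi x)\le\lambda(p)-1$.
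    The pyramid with base $\tau_\lambda P_p$ and apex $\tau_\lambda x$ lies in
    $\tau_\lambda P'$, meets $\tau_\lambda P$ only in its base, and has height
    at least $1$. So $(k+1)\Delta\Psi\ge\vol_k(P_p)$. This
    proves~\eqref{eqn:fibers}.
\end{proof}

\section{Fine mixed subdivisions and nonnegativity}\label{sec:corank}

In this section $\phi$ is a monotone $\Z^d$-valuation and $d\ge2$. We show that
$\CM_{d-1}\phi\ge0$ and complete the proof of Theorem~\ref{thm:main}.

\subsection{The two top components}

We use two results of McMullen. First, $\phi(n_1P_1+\dots+n_rP_r)$ is a
polynomial of degree at most $d$ in $n_1,\dots,n_r\in\Z_{\ge0}$, and
$\phi=\phi_0+\dots+\phi_d$ for $\Z^d$-valuations with
$\phi_i(nP)=n^i\phi_i(P)$; see~\cite{McM77}. Second, the polytope algebra of
$\Q^d$, which is the universal group for $\Q^d$-valuations, is a direct sum
$\Xi_0\oplus\dots\oplus\Xi_d$, where dilation by $n$ acts on $\Xi_i$ as
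multiplication by $n^i$, and its elements are separated by the frame
functionals~\cite{McM89}. For the two top summands, separation means that
$\vol_d$ is injective on $\Xi_d$ and that $P\mapsto(\vol_{d-1}(P^u))_u$, with
$u$ ranging over the primitive forms, induces an injection
$\Xi_{d-1}\to\bigoplus_u\Q$.

\begin{lem}\label{lem:top}
    There are $c\ge0$ and a real function $g$ on the primitive forms such that
    \[
        \phi_d(P)=c\,\vol_d(P)\qquad\text{and}\qquad
        \phi_{d-1}(P)=\sum_ug(u)\,\vol_{d-1}(P^u).
    \]
    Moreover, $\CM_d\phi=c\,d!\,\MV_d$ and
    $\CM_{d-1}\phi=\CM_{d-1}(\phi_{d-1}+\phi_d)$.
\end{lem}
\begin{proof}
    By homogeneity, $\phi_i$ extends to a $\Q^d$-valuation, and the induced
    homomorphism vanishes on $\Xi_j$ for $j\ne i$. Since $\R$ is divisible,
    homomorphisms to $\R$ extend along the two injections above. This gives $c$
    and $g$, and $c\ge0$ because $\phi([0,n]^d)$ is nondecreasing in $n$.
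    Finally, $\CM_r\phi(P_1,\dots,P_r)$ is the sum of the coefficients of those
    monomials of $\phi(n_1P_1+\dots+n_rP_r)$ that are divisible by
    $n_1\cdots n_r$. The $\phi_i$ with $i<r$ do not contribute to it.
\end{proof}

We extend $g$ to all nonzero forms by $g(mu):=m\,g(u)$ and put $|mu|:=m$, for
$u$ primitive and $m\in\Z_{>0}$.

\subsection{Prisms}

A \Defn{prism} is a $d$-dimensional Minkowski sum $R=U+J_2+\dots+J_{d-1}$ of a
lattice triangle $U$ and $d-2$ lattice segments. Its three \Defn{sides} are the
facets obtained by replacing $U$ by one of its edges. To a side $F$ we attach
the form $a(R,F):=\vol_{d-1}(F)\,u$, where $u$ is the primitive inner normal.
The other facets of $R$ come in opposite pairs of translates. By Minkowski's
relation, the three forms $a_1,a_2,a_3$ of a prism therefore satisfy
\begin{equation}\label{eqn:balance}
    a_1+a_2+a_3 \ = \ 0.
\end{equation}

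Let $Q_1,\dots,Q_{d-1}$ be lattice polytopes whose sum $Q$ has dimension $d$.
By the Cayley trick~\cite[Sect.~9.2]{DLRS}, $Q$ has a fine mixed subdivision.
This is a polyhedral subdivision whose cells are sums $R_1+\dots+R_{d-1}$ of
lattice simplices $R_i\subseteq Q_i$ with $\sum_i\dim R_i=d$, with summands that
agree on common faces. For $n_i>0$, the cells $\sum_in_iR_i$ subdivide
$\sum_in_iQ_i$. Under this scaling, the volume of a cell or a face is
multiplied by $\prod_in_i^{\dim R_i}$, where the $R_i$ are its summands. This
monomial is divisible by $n_1\cdots n_{d-1}$ exactly if no summand is a point.
Such a cell is a prism, and such a face of dimension $d-1$ is a side of every
cell containing it.

Let $\Gamma$ be the graph whose nodes are these prisms and whose edges are the
sides shared by two of them. The remaining sides lie in the boundary of $Q$ and
are called \Defn{legs}. This is the graph of a tropical intersection curve; its
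relation to mixed Ehrhart theory was studied by Steffens and
Theobald~\cite{ST}. A leg $F$ belongs to a unique prism $R$, and we write
$a_F=a(R,F)$. Lemma~\ref{lem:top} and its proof give
\begin{equation}\label{eqn:graph}
    \CM_{d-1}\phi(Q_1,\dots,Q_{d-1}) \ = \
    c\sum_{R\text{ node}}\vol_d(R)+\sum_{F\text{ leg}}g(a_F).
\end{equation}

\begin{lem}\label{lem:prism}
    Let $a_1,a_2,a_3$ be the forms of a prism $R$, in any order. Then
    \begin{align}
        g(a_3)+g(-a_3) \ &\ge \ 0,\label{eqn:side}\\
        c\,\vol_d(R)+g(a_1)+g(a_2) \ &\ge \ g(-a_3),\label{eqn:merge}\\
        2\,\vol_d(R) \ &\ge \ |a_1|+|a_2|-|a_3|.\label{eqn:pick}
    \end{align}
\end{lem}
\begin{proof}
    Let $J$ be the edge of $U$ that belongs to $a_3$. By
    Lemma~\ref{lem:segment},
    \[
        0 \ \le \ \CM_{d-1}\phi(J,J_2,\dots,J_{d-1}) \ \le \
        \CM_{d-1}\phi(U,J_2,\dots,J_{d-1}).
    \]
    The middle term is $g(a_3)+g(-a_3)$ by Lemma~\ref{lem:top}, and the last is
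    $c\vol_d(R)+\sum_ig(a_i)$ by~\eqref{eqn:graph}. This
    gives~\eqref{eqn:side} and~\eqref{eqn:merge}.

    Project $\Z^d$ onto $\Z^2$ along the span of the segments. Let $\bar U$ be
    the image of $U$ and let $\ell_1,\ell_2,\ell_3$ be the lattice lengths of
    its edges. With $m=\vol_{d-2}(J_2+\dots+J_{d-1})$ we have
    $\vol_d(R)=m\vol_2(\bar U)$ and $|a_i|=m\ell_i$. By Pick's formula,
    $2\vol_2(\bar U)\ge\ell_1+\ell_2+\ell_3-2\ge\ell_1+\ell_2-\ell_3$.
\end{proof}

Inequalities~\eqref{eqn:side} and~\eqref{eqn:merge} will handle the components
of $\Gamma$ that are trees. For the others we need an arithmetic argument.

\begin{lem}\label{lem:walk}
    Let $d\ge3$. If $a_1,\dots,a_m$ are nonzero forms with sum $0$, then
    \[
        \sum_{i=1}^m\bigl(g(a_i)+\tfrac c2|a_i|\bigr) \ \ge \ 0.
    \]
\end{lem}
\begin{proof}
    Put $G(u)=g(u)+\frac c2$ for primitive $u$. We must show that
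    $\sum_ik_iG(u_i)\ge0$ whenever the $u_i$ are primitive, $k_i\ge0$ and
    $\sum_ik_iu_i=0$. The cone of such $(k_i)$ is generated by integer vectors
    with at most $d+1$ nonzero entries. So we may assume that $m\le d+1$ and
    that all $k_i$ are positive even integers.

    If $u,w$ are part of a basis of the lattice of forms, then
    \begin{equation}\label{eqn:subadd}
        G(w+u) \ \le \ G(w)+G(u).
    \end{equation}
    Indeed, in coordinates with $u=x_1$ and $w=x_2$ this is~\eqref{eqn:merge}
    for $\conv(0,e_1,e_2)+I_3+\dots+I_d$. Let $s_i=\sum_{j<i}k_ju_j$, so that
    $s_1=s_{m+1}=0$. Suppose that there is a form $w$ such that each pair
    $u_i,w+s_i$ is part of a basis. Applying~\eqref{eqn:subadd} $k_i$ times
    gives $G(w+s_{i+1})\le G(w+s_i)+k_iG(u_i)$, and summing over $i$ proves the
    lemma.

    For a prime $p$, call $w$ \emph{$p$-good} if modulo $p$ it avoids the $m$
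    lines $-s_i+\mathbb F_pu_i$. We need a form that is $p$-good for all $p$.
    For each single $p$ there is one. If $p$ is odd, then the lines cover at
    most $(d+1)p<p^d$ points. If $p=2$, then they pass through $0$ and cover at
    most $d+2<2^d$ points.

    Choose a form $v$ that is not a multiple of any $u_i$. Let $\mathcal S$ be
    the finite set of primes that are at most $d+1$ or modulo which some pair
    $v,u_i$ is dependent. By the Chinese remainder theorem, the forms that are
    $p$-good for all $p\in\mathcal S$ include a coset of a sublattice of finite
    index. As $d\ge3$, this coset contains a $w_0$ for which all triples
    $w_0+s_i,v,u_i$ are linearly independent. They remain independent modulo
    all primes outside a finite set $\mathcal S'$, and for those primes
    $w_0+tv$ is $p$-good for every $t\in\Z$. For $p\in\mathcal S$ it is
    $p$-good if $p\mid t$. For $p\in\mathcal S'\setminus\mathcal S$, each line
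    excludes at most one residue of $t$, and $m<p$. A second application of the
    Chinese remainder theorem yields a suitable $t$.
\end{proof}

\begin{thm}\label{thm:corank}
    If $\phi$ is a monotone $\Z^d$-valuation and $d\ge2$, then
    $\CM_{d-1}\phi\ge0$.
\end{thm}
\begin{proof}
    For $d=2$ this follows directly from monotonicity, so let $d\ge3$. If
    $Q_1+\dots+Q_{d-1}$ has dimension less than $d$, translate the $Q_i$ into a
    common rational linear hyperplane and apply Lemma~\ref{lem:top} to the
    restriction of $\phi$. Otherwise we show that each connected component
    $\Gamma_0$ of $\Gamma$, with its legs, makes a nonnegative contribution
    to~\eqref{eqn:graph}. All sums below are over the nodes or legs of
    $\Gamma_0$. Note that $a(R,F)=-a(R',F)$ if $R$ and $R'$ share the side $F$.

    If $\Gamma_0$ is a tree, then it has a leg $F_0$. At every node
    apply~\eqref{eqn:merge}, with $a_3$ belonging to the side that leads
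    towards $F_0$. In the sum of these inequalities the shared sides cancel,
    which leaves
    \[
        c\sum_R\vol_d(R)+\sum_{F\ne F_0}g(a_F) \ \ge \ g(-a_{F_0}).
    \]
    Now add $g(a_{F_0})$ and use~\eqref{eqn:side}.

    If $\Gamma_0$ is not a tree, then its edges can be oriented so that every
    node has an outgoing edge: orient one cycle cyclically and let every other
    node point along a shortest path to that cycle. Regard all legs as
    incoming. By~\eqref{eqn:pick}, $2\vol_d(R)$ is at least the total volume of
    the incoming sides of $R$ minus that of the outgoing sides. Hence
    $2\sum_R\vol_d(R)\ge\sum_F|a_F|$. By~\eqref{eqn:balance} we have
    $\sum_Fa_F=0$, and since $c\ge0$, Lemma~\ref{lem:walk} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The case $r=1$ is clear, $r=d$ follows from Lemma~\ref{lem:top}, and
    nonnegativity for $r=d-1$ is Theorem~\ref{thm:corank}. For
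    $2\le r\le d-1$, compose the valuation of Theorem~\ref{thm:notmono} in
    dimension $r+1$ with the coordinate projection $\Z^d\to\Z^{r+1}$. The
    result is monotone, and by~\eqref{eqn:pull} its $r$-th combinatorial mixed
    valuation is not. For $2\le r\le d-2$, the valuation of
    Theorem~\ref{thm:negative} in dimension $r+2$ yields a negative value in
    the same way.
\end{proof}

\section{CM-monotonicity and convex bodies}\label{sec:bodies}

Bernig and Fu~\cite{BF} treat monotonicity as a local condition on the first
variation of a valuation, after averaging over linear maps. The proof of
Theorem~\ref{thm:bodies} borrows both ideas, but it needs no theory of smooth
valuations. Let $h_K$ be the support function of $K$. The \Defn{normal cone} of
a polytope $Q$ at a vertex $q$ is $\{u:h_Q(u)=\langle u,q\rangle\}$.

\begin{lem}\label{lem:local}
    Let $M\subseteq M'$ be convex bodies whose support functions agree outside
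    the normal cone of a polytope $Q$ at a vertex $q$. Then every valuation
    $\Phi$ on $\Konv_d$ satisfies
    \[
        \Phi(M'+Q)-\Phi(M+Q) \ = \ \Phi(M'+q)-\Phi(M+q).
    \]
\end{lem}
\begin{proof}
    Let $A=M'+q$ and $C=M+Q$. Checking inside and outside the normal cone shows
    that $\min(h_A,h_C)=h_{M+q}$ and $\max(h_A,h_C)=h_{M'+Q}$. Hence
    $A\cap C=M+q$ and $A\cup C\subseteq M'+Q$. Suppose that $x\in M'+Q$ lies in
    neither $A$ nor $C$. Then the open sets $\{u:\langle u,x\rangle>h_A(u)\}$
    and $\{u:\langle u,x\rangle>h_C(u)\}$ are nonempty and disjoint. But their
    union $\{u:\langle u,x\rangle>h_{M+q}(u)\}$ is convex, which is impossible.
    So $A\cup C=M'+Q$, and the claim is the valuation property.
\end{proof}

Call a convex body \Defn{smooth} if its support function $h$ is $C^2$ on the
unit sphere and $\operatorname{Hess}h+h\operatorname{Id}$ is positive definite
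there. Every $C^2$ function with this property is a support function, and smooth
bodies are dense in $\Konv_d$; see~\cite[Sects.~2.5, 3.4]{Schneider}.

\begin{lem}\label{lem:chain}
    For smooth bodies $L\subseteq L'$ and $\theta>0$ there are convex bodies
    $L=M_0\subseteq\dots\subseteq M_N=L'$ such that, on the unit sphere, each
    $h_{M_i}-h_{M_{i-1}}$ is supported in a cap of radius $\theta$.
\end{lem}
\begin{proof}
    Let $f=h_{L'}-h_L\ge0$ and let $\chi_1,\dots,\chi_m$ be a smooth partition
    of unity subordinate to such caps. The functions $h_L+sf$ with $0\le s\le1$
    satisfy the definiteness condition uniformly. For large $n$ it is therefore
    also satisfied by
    \[
        h_L+\tfrac1n(i+\chi_1+\dots+\chi_j)f,\qquad 0\le i<n,\quad 0\le j\le m.
    \]
    In lexicographic order, these are the support functions of the chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bodies}]
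    For $d=1$ the proof of Lemma~\ref{lem:segment} applies, so let $d\ge2$. Fix
    $K\subseteq K'$ and $0<\delta<1$. Choose $\eps>0$ such that
    $\Phi(A+6\eps\Ball)\le\Phi(A)+\delta$ for $A=K,\,K',\,K+Q,\,K'+Q$, and
    smooth bodies $L\subseteq L'$ with
    \[
        K+2\eps\Ball\subseteq L\subseteq K+3\eps\Ball,\qquad
        K'+3\eps\Ball\subseteq L'\subseteq K'+4\eps\Ball.
    \]
    For a continuous, strictly positive probability density $\eta$ on
    $\R^d/\Z^d$ put
    \[
        \bar\Phi(M) \ := \ \int_{\R^d/\Z^d}\Phi(M+t)\,\eta(t)\,dt.
    \]
    The integrand is measurable, since $t\mapsto\Phi(M+t)$ is upper
    semicontinuous. We only use bodies $M$ that contain a ball of radius $\eps$
    and whose diameter is at most the sum of those of $L'$ and $Q$. Up to
    lattice translations, they lie in a fixed cube and meet a fixed finite set,
    so $\Phi$ is bounded on them.

    Let $\rho$ be a rotation that moves each vertex of $Q$ by at most $\eps$.
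    For $|t|\le\eps$, the translates by $t$ of
    \begin{equation}\label{eqn:four}
        L,\qquad L',\qquad L+\rho Q,\qquad L'+\rho Q
    \end{equation}
    lie between $A$ and $A+6\eps\Ball$ for $A=K,\,K',\,K+Q,\,K'+Q$,
    respectively. We fix $\eta$ so concentrated near $0$ that, for all such
    $\rho$, the values of $\bar\Phi$ on the bodies~\eqref{eqn:four} are within
    $2\delta$ of the corresponding $\Phi(A)$.

    The vertices $q$ of $Q$ are lattice points and $\log\eta$ is uniformly
    continuous. Hence there is an open neighborhood $W$ of the identity in
    $\mathrm{SO}(d)$, consisting of rotations as above, such that
    $\eta(t-\rho q)\ge(1-\delta)\eta(t)$ for all $\rho\in W$, all $q$ and all
    $t$. For $M\subseteq M'$, monotonicity of $\Phi$ then gives
    \begin{equation}\label{eqn:shift}
        \bar\Phi(M'+\rho q)-\bar\Phi(M+\rho q) \ \ge \
        (1-\delta)\bigl(\bar\Phi(M')-\bar\Phi(M)\bigr).
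    \end{equation}

    A cap with center $u$ and radius $\theta$ lies in the normal cone of
    $\rho Q$ at some vertex, unless $\rho^{-1}u$ is within $\theta$ of one of
    the finitely many great spheres orthogonal to a difference of two vertices
    of $Q$. The Haar measure of these exceptional $\rho$ does not depend on $u$
    and tends to $0$ with $\theta$. Choose $\theta$ so that it is at most
    $\delta$ times the measure of $W$, and take a chain as in
    Lemma~\ref{lem:chain}. The increments
    $b_i=\bar\Phi(M_i)-\bar\Phi(M_{i-1})$ are nonnegative. By averaging over
    $W$, there is a $\rho\in W$ such that the steps for which $\rho$ is not
    exceptional carry at least $(1-\delta)\sum_ib_i$. For these steps,
    Lemma~\ref{lem:local} and~\eqref{eqn:shift} yield
    \[
        \bar\Phi(M_i+\rho Q)-\bar\Phi(M_{i-1}+\rho Q) \ \ge \ (1-\delta)\,b_i.
    \]
    For the other steps the left-hand side is nonnegative. Summing over $i$ and
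    returning to $\Phi$, we obtain
    \[
        \Phi(K'+Q)-\Phi(K+Q)+4\delta \ \ge \
        (1-\delta)^2\bigl(\Phi(K')-\Phi(K)-4\delta\bigr).
    \]
    Letting $\delta\to0$ shows that $\nabla_Q\Phi$ is monotone. Thus
    $\nabla_Q\Phi$ again satisfies all hypotheses of the theorem, and
    CM-monotonicity follows from~\eqref{eqn:nabla}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
    Lattices are covered by Theorem~\ref{thm:main}(a). The case of vector
    spaces is in substance that of~\cite[Thm.~1.3]{JS}; we deduce it from
    Theorem~\ref{thm:bodies}. After passing to the real span and changing
    coordinates, we may assume that $\Q^d\subseteq\LL\subseteq\R^d$. Let $\phi$
    be a monotone $\LL$-valuation and $C=[-1,1]^d$. By~\eqref{eqn:segment},
    which holds for any $\LL$, the function $t\mapsto\phi(P+tC)$ is a
    polynomial of degree at most $d$ on $\Q_{\ge0}$. If $P$ stays in a bounded
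    region, then its values at $t=0,\dots,d$ are bounded, and hence so are its
    coefficients. By monotonicity, $\phi$ is locally Lipschitz in the Hausdorff
    metric. It thus extends to a continuous, monotone and translation-invariant
    function $\Phi$ on $\Konv_d$.

    For a hyperplane $H$ with closed halfspaces $H^\pm$ we have
    \[
        \Phi(K)+\Phi(K\cap H) \ = \ \Phi(K\cap H^+)+\Phi(K\cap H^-).
    \]
    This is trivial unless $K$ has points strictly on both sides of $H$, and
    then it follows by rational approximation of $K$ and $H$. By a theorem of
    Groemer~\cite{Groemer} (see~\cite[Sect.~6.2]{Schneider}), a continuous
    function with this property is a valuation. Theorem~\ref{thm:bodies},
    applied to the lattices $\frac1N\Z^d$, shows that every $\CM_r\Phi$ is
    monotone on rational polytopes. By continuity it is monotone on all convex
    bodies.
\end{proof}

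The last proof applies to every monotone translation-invariant valuation $\Phi$
on $\Konv_d$, which by monotonicity is the continuous extension of its
restriction to polytopes. As observed in~\cite[Sect.~4]{JS}, its homogeneous
components are the limits
\[
    \Phi_i(K) \ = \ \lim_{\eps\downarrow0}\ \frac{1}{i!\,\eps^i}\,
    \CM_i\Phi(\eps K,\dots,\eps K).
\]
They are therefore monotone, which is the theorem of Bernig and Fu.

\end{document}
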